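\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\ESP}{\mathbb{E}}
\newcommand{\al}{\alpha}
\newcommand{\sas}{\mathcal{S}\alpha\mathcal{S}}
\newcommand{\Za}{\mathrm{Z}_{\alpha}}
\newcommand{\La}{\mathrm{L}^{\alpha}}
\newcommand{\uH}{\underline{H}}
\newcommand{\oH}{\overline{H}}
\newcommand{\td}{\widetilde{d}}
\newcommand{\unif}{\mathrm{unif}}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Rem}{Remark}[section]

\title{Linear Multifractional Stable Motion: a short proof of strong consistency for the wavelet estimators of $H(\cdot)$ and $\al$}
\author{Claude}
\date{Autonomous unpublished manuscript}

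\begin{document}

\maketitle

\begin{abstract}
Linear Multifractional Stable Motion (LMSM), introduced by Stoev and Taqqu \cite{ST04}, is a heavy-tailed process which depends on a Hurst function $H(\cdot)$ and on a stability parameter $\al$. For $\al\in(1,2)$, Ayache and Hamonier \cite{AH15} proved that its wavelet coefficients yield strongly consistent estimators of $\min_{t\in I}H(t)$, of $H(t_0)$ and of $\al$. Their proof uses covariance bounds for functions of stable random variables, and an approximation of well-separated coefficients by independent ones.

We give a short proof which needs no decay of dependence between the coefficients. The result on $H(\cdot)$ follows from their marginal distributions and Jensen's inequality, and the result on $\al$ from conditioning each coefficient on the past. The same proof allows weaker hypotheses, and gives the almost sure rate $O(j^{-1}\log j)$ at scale $2^{-j}$.
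\end{abstract}

\medskip

{\it Running head}: A short proof of consistency for wavelet estimators of LMSM

\section{Introduction and statement of the main results}
\label{sec:intro}

Fix $\al\in(1,2)$ and a symmetric $\al$-stable ($\sas$) L\'evy process $\{\Za(s):s\in\R\}$. For $u\in\R$ and $v\in(1/\al,1)$, put
\begin{equation}\label{eq:X}
X(u,v)=\int_\R K_{u,v}(s)\,\Za(ds),\qquad K_{u,v}(s)=(u-s)_+^{v-1/\al}-(-s)_+^{v-1/\al},
\end{equation}
where $x_+=\max\{x,0\}$. The process $X(\cdot,v)$ is the Linear Fractional Stable Motion (LFSM) of Hurst parameter $v$, a heavy-tailed analogue of Fractional Brownian Motion \cite{SamTaq}. Stoev and Taqqu \cite{ST04} let this parameter vary with time. Given a continuous function $H(\cdot)$ from $\R$ into a compact interval $[\uH,\oH]\subset(1/\al,1)$, their Linear Multifractional Stable Motion (LMSM) is
\[
Y(t)=X(t,H(t)),\qquad t\in\R.
\]
As in \cite{AH15}, $X$ stands for the version of the field with continuous paths, which is constructed in \cite{AH14}. This choice serves only to define wavelet coefficients as Riemann integrals.

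For a continuous function $f$ and a compact interval $I$ with non-empty interior, let $\rho_f^{\unif}(I)$ be the supremum of the $\gamma\in[0,1]$ such that $f$ is $\gamma$-H\"older on $I$. When $H(\cdot)$ is regular enough, $H(t_0)$ is the local self-similarity exponent of $Y$ at $t_0\neq0$ \cite{ST04}, and $\rho_Y^{\unif}(I)=\min_{t\in I}H(t)-1/\al$ \cite{AH14}. These facts, which we shall not use, motivate the estimation of $\min_{t\in I}H(t)$, $H(t_0)$ and $\al$.

For LFSM, wavelet estimators of the Hurst parameter are studied in \cite{SPT02,PTA07}, and one of $\al$ in \cite{AH12}. For LMSM, strongly consistent (that is, almost surely convergent) estimators of all three quantities were obtained by Ayache and Hamonier \cite{AH15}, whose two theorems are the subject of this article. To estimate $H(\cdot)$, they prove a strong law of large numbers for powers of the wavelet coefficients, by checking the hypotheses of a covariance inequality of Pipiras, Taqqu and Abry \cite{PTA07}. To estimate $\al$, they write a sparse subfamily of the coefficients as independent variables plus small remainders, as in \cite{AH12}. Both parts also use fine path properties from \cite{AH14}. Later, in \cite{AH17}, the same authors treated estimators of $H(\cdot)$ built on discrete variations. There they avoid covariances, and obtain the law of large numbers from an approximation by independent variables and a fourth moment bound. Dang \cite{Dang20}, following Dang and Istas \cite{DI17}, used variations of negative order and covariance estimates to construct estimators which converge in probability. All these proofs have to show that distant coefficients are nearly independent.

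Our aim is to show that the theorems of \cite{AH15} require no such information, for two reasons. First, the estimators have the form $j^{-1}\log(\cdot)$, so it is enough to locate the underlying statistic up to a power of $j$. For an empirical mean, one positive and one negative moment do this, and both can be bounded whatever the joint distribution of its terms. Second, in order to bound a maximum from below, the contribution of the past to a coefficient need not be small: whatever its value, the new symmetric noise has an even chance of pushing in the same direction.

We use the following notation, which is that of \cite{AH15}.
\begin{itemize}
\item The wavelet $\psi:\R\to\R$ is continuous, is not identically zero, vanishes outside $[0,1]$, and satisfies $\int_0^1\psi(x)\,dx=0$. The wavelet coefficients of $Y$ are
\begin{equation}\label{eq:d}
d_{j,k}=2^j\int_\R Y(t)\psi(2^jt-k)\,dt=\int_0^1Y\big((k+x)2^{-j}\big)\psi(x)\,dx.
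\end{equation}
\item $(I_j)_{j\ge0}$ is a non-increasing sequence of compact intervals whose lengths satisfy $|I_j|\ge2^{1-j}$ for all large $j$. We set $\uH_j=\min_{t\in I_j}H(t)$, and choose $\mu_j\in I_j$ with $H(\mu_j)=\uH_j$.
\item $\nu_j=\{k\in\Z:[k2^{-j},(k+1)2^{-j}]\subseteq I_j\}$ and $n_j=\mathrm{card}(\nu_j)$. Thus $\nu_j$ is a set of consecutive integers, non-empty for large $j$, and
\begin{equation}\label{eq:n}
2^j|I_j|-2<n_j\le2^j|I_j|.
\end{equation}
\end{itemize}

\begin{Theo}\label{th:H}
Let $\beta\in(0,\al)$, and put
\[
V_j=\frac1{n_j}\sum_{k\in\nu_j}|d_{j,k}|^\beta,\qquad\widehat H_j=\frac{\log_2V_j}{-j\beta}.
\]
Suppose that, for some $j_0$,
\begin{equation}\label{eq:hyp}
\rho_H^{\unif}(I_{j_0})>\sup_{j\ge0}\uH_j.
\end{equation}
Then, almost surely, $\widehat H_j-\uH_j=O(j^{-1}\log j)$. In particular, $|\widehat H_j-\uH_j|\to0$.
\end{Theo}

\begin{Rem}
\begin{enumerate}
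\item This contains \cite[Theorem 1.1]{AH15}, which asserts the convergence under stronger assumptions: $\beta<\al/4$, $|I_j|\ge2^{1-j/2}$, a second vanishing moment of $\psi$, and $\rho_H^{\unif}(I_{j_0})>\max_{t\in I_{j_0}}H(t)$. The last one implies \eqref{eq:hyp}, because every $I_j$ meets $I_{j_0}$.
\item If $I_j=I$ for large $j$, the limit of $\widehat H_j$ is $\min_{t\in I}H(t)$. If $\bigcap_jI_j=\{t_0\}$, it is $H(t_0)$.
\end{enumerate}
\end{Rem}

\begin{Theo}\label{th:alpha}
Let $I$ be a compact interval of positive length with $\rho_H^{\unif}(I)>\min_{t\in I}H(t)$. Take $I_j=I$ and any $\beta\in(0,\al)$ in the above definitions, and put
\[
D_j=\max_{k\in\nu_j}|d_{j,k}|,\qquad\widehat\al_j=\Big(\widehat H_j+j^{-1}\log_2D_j\Big)^{-1}.
\]
Then, almost surely, $\widehat\al_j-\al=O(j^{-1}\log j)$. In particular, $\widehat\al_j\to\al$.
\end{Theo}

\begin{Rem}
\begin{enumerate}
\item This contains \cite[Theorem 1.2]{AH15}, where $\rho_H^{\unif}(I)$ has to exceed the maximum of $H(\cdot)$ on $I$.
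\item We keep two ideas from \cite{AH15}: freezing the Hurst function in each coefficient, and restricting attention to indices near a minimum point of $H(\cdot)$. The representation \eqref{eq:rep} is due to Delbeke and Abry \cite{DA00}. Kernel bounds like Lemma~\ref{lem:K} are standard \cite{FLV09}, and Dang \cite{Dang20} uses them, as we do, to compare scale parameters. Negative moments of stable laws are central to \cite{DI17,Dang20}, where they define the estimators. Lemma~\ref{lem:Phi} rests on Abel's classical inversion argument \cite{SKM93}. Successive conditioning, as in Lemma~\ref{lem:cond}, is a familiar device for small ball probabilities and moduli of continuity, usually combined with Anderson's inequality; see \cite{MR95,LX19}, and \cite{LS05} for stable processes. What we need of these ideas is proved below.
\end{enumerate}
\end{Rem}

Theorem~\ref{th:H} is proved in Section~\ref{sec:H}, and Theorem~\ref{th:alpha} in Section~\ref{sec:alpha}. The letters $c$ and $C$ denote positive deterministic constants, independent of $j$ and $k$, whose values may change. We rely on the following textbook facts \cite[Section 1.2 and Chapter 3]{SamTaq}.
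\begin{itemize}
\item For $f\in\La(\R)$, the integral $S=\int f(s)\,\Za(ds)$ is linear in $f$, and is $\sas$ with scale parameter $\|S\|_\al=\|f\|_{\La(\R)}$. In particular, $\|\cdot\|_\al$ is a norm on such integrals.
\item If $S$ is $\sas$, then for all $t>0$, with constants depending only on $\al$,
\begin{equation}\label{eq:tail}
\PR(|S|>t)\le C\|S\|_\al^\al\,t^{-\al},\qquad\PR(S>t)\ge c\min\big\{1,\|S\|_\al^\al\,t^{-\al}\big\}.
\end{equation}
\item If moreover $\|S\|_\al>0$, then
\begin{equation}\label{eq:mom}
\ESP|S|^\gamma=c(\al,\gamma)\|S\|_\al^\gamma<+\infty\qquad\mbox{for }-1<\gamma<\al.
\end{equation}
Negative $\gamma$ are allowed because $S$ has an integrable characteristic function, hence a bounded density.
\end{itemize}

\section{Proof of Theorem~\ref{th:H}}
\label{sec:H}

Put $W_j=2^{j\uH_j}V_j^{1/\beta}$, so that
\begin{equation}\label{eq:W}
\widehat H_j-\uH_j=-j^{-1}\log_2W_j.
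\end{equation}
We have to show that $W_j$ eventually lies between two powers of $j$. There are two steps:
\begin{enumerate}
\item estimating the scale parameter of each $d_{j,k}$;
\item deducing bounds for $\ESP(W_j^\beta)$ and $\ESP(W_j^{-1/2})$.
\end{enumerate}

By \eqref{eq:hyp}, we can fix $\rho$ such that
\begin{equation}\label{eq:rho}
H(\cdot)\mbox{ is $\rho$-H\"older on }I_{j_0}\qquad\mbox{and}\qquad\rho>\sup_{j\ge0}\uH_j>1/2.
\end{equation}
From now on $j\ge j_0$ is large. Write $H_{j,k}=H(k2^{-j})$, and define
\begin{align*}
\td_{j,k}&=\int_0^1X\big((k+x)2^{-j},H_{j,k}\big)\psi(x)\,dx,\\
\Phi_v(s)&=\int_0^1(x-s)_+^{v-1/\al}\psi(x)\,dx,\\
f_{j,k}(s)&=2^{-j(H_{j,k}-1/\al)}\Phi_{H_{j,k}}(2^js-k),\\
g_{j,k}&=\int_{k2^{-j}}^{(k+1)2^{-j}}f_{j,k}(s)\,\Za(ds).
\end{align*}
Thus $\td_{j,k}$ is the coefficient with frozen Hurst function, and, by \eqref{eq:rep} below, $g_{j,k}$ is the part of it produced by the noise in its own dyadic interval. The next proposition carries out the first step, and will also serve in Section~\ref{sec:alpha}.

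\begin{Prop}\label{prop:scale}
For all large $j$, the following hold.
\begin{itemize}
\item[(i)] For $k\in\nu_j$, both $d_{j,k}$ and $\td_{j,k}$ are integrals of functions of $\La(\R)$ with respect to $\Za$, and almost surely
\begin{equation}\label{eq:rep}
\td_{j,k}=\int_{-\infty}^{(k+1)2^{-j}}f_{j,k}(s)\,\Za(ds).
\end{equation}
\item[(ii)] For $k\in\nu_j$, one has $\|d_{j,k}-\td_{j,k}\|_\al\le C2^{-j\rho}$ and $\|d_{j,k}\|_\al\le C2^{-j\uH_j}$.
\item[(iii)] There is a deterministic set $\kappa_j\subseteq\nu_j$, of cardinality $m_j\ge n_j/j^2$, such that $\|g_{j,k}\|_\al\ge c2^{-j\uH_j}$ and $\|d_{j,k}\|_\al\ge c2^{-j\uH_j}$ for $k\in\kappa_j$.
\end{itemize}
\end{Prop}

Its proof uses two lemmas of calculus.

\begin{Lem}\label{lem:K}
For each $M\ge1$, the map $(u,v)\mapsto K_{u,v}$ from $[-M,M]\times[\uH,\oH]$ to $\La(\R)$ is continuous, and it is Lipschitz in $v$, uniformly in $u$.
\end{Lem}

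\begin{proof}[Proof of Lemma~\ref{lem:K}]
For $i\in\{0,1\}$ we have $\partial_v^iK_{u,v}(s)=h(u-s)-h(-s)$, where $h(x)=x^{v-1/\al}(\log x)^i$ for $x>0$, and $h(x)=0$ otherwise. This difference vanishes for $s\ge M$. It is uniformly bounded for $|s|\le3M$, since $\uH>1/\al$. For $s<-3M$, the mean value theorem bounds its absolute value by $C|s|^{\oH-1-1/\al}\log|s|$. As $\oH<1$, a single function of $\La(\R)$ therefore dominates all the $|K_{u,v}|$ and $|\partial_vK_{u,v}|$. Dominated convergence gives the continuity, and the mean value theorem in $v$ gives the Lipschitz bound.
\end{proof}

\begin{Lem}\label{lem:Phi}
Uniformly in $v\in[\uH,\oH]$, one has $c\le\|\Phi_v\|_{\La([0,1])}\le\|\Phi_v\|_{\La(\R)}\le C$.
\end{Lem}

\begin{proof}[Proof of Lemma~\ref{lem:Phi}]
Since $\int\psi=0$, we have $\Phi_v=\int_0^1K_{x,v}\,\psi(x)\,dx$. By Lemma~\ref{lem:K} and Minkowski's inequality, $v\mapsto\Phi_v$ is continuous with values in $\La(\R)$. By compactness, it remains to check that no $\Phi_v$ vanishes almost everywhere on $[0,1]$. Put $a=v-1/\al\in(0,1)$. For $r\in(0,1)$, Fubini's theorem and the substitution $s=r+y(x-r)$ give
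\[
\int_r^1(s-r)^{-a}\Phi_v(s)\,ds=\Big(\int_0^1y^{-a}(1-y)^a\,dy\Big)\int_r^1(x-r)\psi(x)\,dx.
\]
If the left side were zero for all $r$, differentiating twice in $r$ would give $\psi=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scale}]
(i) Put $t_x=(k+x)2^{-j}$. Almost surely,
\begin{equation}\label{eq:fub}
\begin{aligned}
d_{j,k}&=\int_\R\Big(\int_0^1K_{t_x,H(t_x)}(s)\psi(x)\,dx\Big)\Za(ds),\\
\td_{j,k}&=\int_\R\Big(\int_0^1K_{t_x,H_{j,k}}(s)\psi(x)\,dx\Big)\Za(ds).
\end{aligned}
\end{equation}
Indeed, these identities hold by linearity when the integrals in $x$ are replaced by Riemann sums. On the left, the sums converge pathwise. On the right, the integrands converge pointwise and, by Lemma~\ref{lem:K}, in $\La(\R)$, so their stochastic integrals converge in probability. Since $\int\psi=0$ and $t_x-s=2^{-j}(x-(2^js-k))$, the inner integral in the second line of \eqref{eq:fub} equals $f_{j,k}(s)$. It vanishes for $s\ge(k+1)2^{-j}$, which gives \eqref{eq:rep}.

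(ii) For $k\in\nu_j$ and $x\in[0,1]$ we have $t_x\in I_{j_0}$ and $|H(t_x)-H_{j,k}|\le C2^{-j\rho}$. Hence \eqref{eq:fub}, Minkowski's inequality and Lemma~\ref{lem:K} give $\|d_{j,k}-\td_{j,k}\|_\al\le C2^{-j\rho}$. By a change of variable, the scale parameters of $g_{j,k}$ and $\td_{j,k}$ are $2^{-jH_{j,k}}$ times the norms of $\Phi_{H_{j,k}}$ in $\La([0,1])$ and in $\La(\R)$ respectively. So Lemma~\ref{lem:Phi} yields
\begin{equation}\label{eq:scale}
c2^{-jH_{j,k}}\le\|g_{j,k}\|_\al\le\|\td_{j,k}\|_\al\le C2^{-jH_{j,k}}.
\end{equation}
The bound on $\|d_{j,k}\|_\al$ follows, since $H_{j,k}\ge\uH_j$ and $\rho>\uH_j$.

(iii) Some element of $\nu_j$ lies within distance $2$ of $2^j\mu_j$. Let $\kappa_j$ consist of $m_j=\lceil n_j/j^2\rceil$ consecutive elements of $\nu_j$, including this one. For $k\in\kappa_j$, \eqref{eq:n} gives
\[
|k2^{-j}-\mu_j|\le(n_jj^{-2}+2)2^{-j}\le Cj^{-2}.
\]
By \eqref{eq:rho}, it follows that $H_{j,k}-\uH_j\le Cj^{-2\rho}\le C/j$, and then \eqref{eq:scale} gives $\|g_{j,k}\|_\al\ge c2^{-j\uH_j}$. Finally, $\|d_{j,k}\|_\al\ge\|g_{j,k}\|_\al-C2^{-j\rho}$ by (ii) and \eqref{eq:scale}, and $2^{-j\rho}=o(2^{-j\uH_j})$ by \eqref{eq:rho}.
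\end{proof}

The second step uses only the distribution of each coefficient taken separately.

\begin{proof}[End of the proof of Theorem~\ref{th:H}]
Keep only the terms of $V_j$ with $k\in\kappa_j$, and apply Jensen's inequality to the convex function $x\mapsto x^{-1/(2\beta)}$. Since $n_j\le j^2m_j$, this gives
\[
V_j^{-1/(2\beta)}\le\Big(\frac{1}{j^2m_j}\sum_{k\in\kappa_j}|d_{j,k}|^\beta\Big)^{-1/(2\beta)}\le\frac{j^{1/\beta}}{m_j}\sum_{k\in\kappa_j}|d_{j,k}|^{-1/2}.
\]
Take expectations in the definition of $V_j$ and in this inequality. By \eqref{eq:mom} and Parts (ii) and (iii) of Proposition~\ref{prop:scale},
\[
\ESP\big(W_j^\beta\big)\le C\qquad\mbox{and}\qquad\ESP\big(W_j^{-1/2}\big)\le Cj^{1/\beta}.
\]
With $A=4+2/\beta$, Markov's inequality yields
\[
\PR(W_j>j^A)+\PR(W_j<j^{-A})\le Cj^{-A\beta}+Cj^{1/\beta-A/2}\le Cj^{-2}.
\]
By the Borel--Cantelli lemma, almost surely $|\log_2W_j|\le A\log_2j$ for all large $j$. In view of \eqref{eq:W}, the theorem is proved.
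\end{proof}

\begin{Rem}
This argument bypasses the law of large numbers for $V_j$, which is an intermediate step in \cite{AH15}, and does not reprove it. Even so, the order $j^{-1}\log j$ in Theorem~\ref{th:H} cannot be improved in general. Let $I_j=I$, and let $H(\cdot)$ be affine and non-constant on $I$. We may then take $\rho=1$, so that $\|d_{j,k}\|_\al\le C2^{-jH_{j,k}}$, and summing a geometric series gives $\ESP(W_j^\beta)\le C/j$. By Markov's inequality and \eqref{eq:W}, $\widehat H_j-\uH_j\ge(2\beta j)^{-1}\log_2j$ with probability tending to $1$.
\end{Rem}

\section{Proof of Theorem~\ref{th:alpha}}
\label{sec:alpha}

Here $\uH_j$ equals $H_*=\min_{t\in I}H(t)$ for every $j$. Condition \eqref{eq:hyp} holds, so the results of Section~\ref{sec:H} apply. Put
\[
\tau_j=n_j^{1/\al}2^{-jH_*}.
\]
It suffices to prove that, almost surely, for all large $j$,
\begin{equation}\label{eq:D}
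j^{-3}\tau_j\le D_j\le j\tau_j.
\end{equation}
Indeed, \eqref{eq:D} and \eqref{eq:n} give $j^{-1}\log_2D_j=1/\al-H_*+O(j^{-1}\log j)$. Together with Theorem~\ref{th:H}, this shows that $1/\widehat\al_j=1/\al+O(j^{-1}\log j)$, and the theorem follows.

The next lemma is the only place where the joint distribution of different coefficients enters.

\begin{Lem}\label{lem:cond}
For all large $j$ and all $t>0$,
\[
\PR\Big(\max_{k\in\nu_j}|\td_{j,k}|\le t\Big)\le\exp\Big(-\sum_{k\in\nu_j}\PR(g_{j,k}>t)\Big).
\]
\end{Lem}

We first show how it gives \eqref{eq:D}.

\begin{proof}[Proof of \eqref{eq:D}]
A union bound, the first inequality in \eqref{eq:tail} and Proposition~\ref{prop:scale}(ii) give
\begin{align}
\PR(D_j>j\tau_j)&\le Cj^{-\al},\label{eq:b1}\\
\PR\Big(\max_{k\in\nu_j}|d_{j,k}-\td_{j,k}|>j^{-3}\tau_j\Big)&\le Cj^{3\al}2^{-j\al(\rho-H_*)}.\label{eq:b2}
\end{align}
For large $j$ we have $j^{3\al}\le n_j$. So, by the second inequality in \eqref{eq:tail} and Proposition~\ref{prop:scale}(iii), each $k\in\kappa_j$ satisfies $\PR(g_{j,k}>2j^{-3}\tau_j)\ge cj^{3\al}/n_j$. There are at least $n_j/j^2$ such indices, and Lemma~\ref{lem:cond} gives
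\begin{equation}\label{eq:b3}
\PR\Big(\max_{k\in\nu_j}|\td_{j,k}|\le2j^{-3}\tau_j\Big)\le\exp\big(-cj^{3\al-2}\big).
\end{equation}
Since $\al>1$ and $\rho>H_*$, the bounds \eqref{eq:b1}, \eqref{eq:b2} and \eqref{eq:b3} are summable in $j$. Almost surely, for large $j$, none of the three events occurs, and then \eqref{eq:D} holds by the triangle inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cond}]
Fix $j$, and let $\F_k$ be the completed $\sigma$-field generated by the increments of $\Za$ on $(-\infty,k2^{-j}]$. By \eqref{eq:rep}, the variable $\td_{j,k}-g_{j,k}$ and the variables $\td_{j,l}$, for $l\in\nu_j$ with $l<k$, are $\F_k$-measurable. The variable $g_{j,k}$ is independent of $\F_k$. For every real number $r$,
\[
\PR(|g_{j,k}+r|>t)\ge\PR(g_{j,k}>t).
\]
This is clear for $r\ge0$, and follows for $r<0$ from the symmetry of $g_{j,k}$. Hence
\[
\PR\big(|\td_{j,k}|\le t\,\big|\,\F_k\big)\le1-\PR(g_{j,k}>t)\le\exp\big(-\PR(g_{j,k}>t)\big).
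\]
Conditioning successively, from the largest $k\in\nu_j$ down to the smallest, proves the lemma.
\end{proof}

\end{document}
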